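\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\HK}{\operatorname{HK}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Poly}{\operatorname{Poly}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\NRP}{\mathbf{NRP}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
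\newcommand{\bF}{\mathbb F}

\begin{document}
\title{On the fibers of cubespace fibrations of finite degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gutman and Liang represented the strongly connected fibers of a fibration of
finite degree as inverse limits of nilmanifolds, and asked whether connectedness
can be dropped for extensions of minimal systems. We show that it can be dropped
in degree at most three for every acting group, and in every degree for groups
with a dense compactly generated subgroup. The bound three is sharp: there is a
minimal $\bZ^\omega$-system of degree four whose cubespace is not an inverse
limit of nilmanifolds.

For an arbitrary fibration of finite degree between ergodic gluing cubespaces we
describe the connected components of all fibers by one tower of
finite-dimensional Lie groups, and show that fibers over the same path component
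are isomorphic. We also prove that every distal extension of minimal systems is
a fibration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General background}
Nilspaces were introduced by Antol\'in Camarena and Szegedy \cite{ACS}, following
Host and Kra \cite{HK}, as an abstraction of the cubes of a nilmanifold. A compact
nilspace is an inverse limit of nilmanifolds if it is \emph{strongly connected},
that is, if all its cube sets are connected \cite{ACS,GMV3}. Some hypothesis is
needed here. Without connectedness, Candela, Gonz\'alez-S\'anchez and Szegedy have
represented a nilspace with Lie structure groups as a double coset space
\cite{CGSS2} and as a factor of a nilmanifold \cite{CGSS3}, and have embedded it
in a nilmanifold \cite{CGSS4}.

Dynamics can substitute for connectedness. Gutman, Manners and Varj\'u
\cite{GMV3} proved that a minimal system of finite degree is an inverse limit of
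nilsystems if the acting group has a dense compactly generated subgroup. For
arbitrary countable abelian groups there is an ergodic structure theorem in degree
two, due to Jamneshan, Shalom and Tao \cite{JST}. In higher degree the structure
problem is open; see the discussion in \cite{AJS}.

The relative theory is due to Gutman and Liang \cite{GL}. Their main theorem
\cite[Theorem 1.27]{GL} writes a fibration of finite degree as an inverse limit of
Lie fibrations and, if the fibers are strongly connected, represents them as
inverse limits of nilmanifolds. The present paper concerns the fibers when that
assumption is removed.

\subsection{Cubespaces, fibrations and translations}
We recall the terminology briefly; see \cite{GMV1,GL}. A \textbf{cubespace} is a
compact metrizable space $X$ with closed sets of \textbf{cubes}
$C^k(X)\subseteq X^{\{0,1\}^k}$, stable under morphisms of discrete cubes, with
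$C^0(X)=X$. A \textbf{morphism} is a continuous map preserving cubes. The space is
\textbf{ergodic} if $C^1(X)=X^2$, and \textbf{gluing} if $[c_1,c_3]$ is a cube
whenever $[c_1,c_2]$ and $[c_2,c_3]$ are. A \textbf{corner} is a map on
$\{0,1\}^k\setminus\{\vec1\}$ which is a cube on each face $\{\omega_j=0\}$. A
morphism is a \textbf{fibration} if every completion of the image of a corner
lifts to a completion of the corner. It is an \textbf{$s$-fibration} if this lift
is unique for $k=s+1$. A \textbf{nilspace} of degree at most $s$ is an ergodic
cubespace whose map to a point is an $s$-fibration.

Write $\Box^k(x)$ for a constant cube. For $n$-configurations $c,c'$, let
$\llcorner^i(c;c')$ be the $(n+i)$-configuration equal to $c'(\omega)$ at
$(\omega,\vec1)$ and to $c(\omega)$ at every other $(\omega,\nu)$. In a nilspace,
$x\sim_i x'$ means that $\llcorner^{i+1}(x;x')$ is a cube. A pair of maps
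$\phi,\psi\colon F\to N$ is an \textbf{$i$-arrow} if $\llcorner^i(\phi c;\psi c)$
is a cube for every cube $c$ of $F$. An \textbf{$i$-translation} of a nilspace $N$
is a continuous map $\tau\colon N\to N$ such that $(\id,\tau)$ is an $i$-arrow.
These maps form a group $\Aut_i(N)$, and $\Aut_\bullet(N)$ is a filtration. A
\textbf{translation} is a $1$-translation.

A \textbf{nilmanifold} is a quotient $H/\Gamma$, where $H$ is a possibly
disconnected Lie group with a filtration $H=H_0=H_1\supseteq H_2\supseteq\cdots$
of finite degree, and $\Gamma$ is a discrete subgroup with $\Gamma\cap H_i$
cocompact in each $H_i$. Its $k$-cubes are the images of the elements of the
Host--Kra group $\HK^k(H_\bullet)$.

\subsection{A structure theorem for arbitrary fibers}
Let $g\colon Z\to Y$ be an $s$-fibration between ergodic gluing cubespaces. By
\cite[Theorem 1.27(1),(2)]{GL} there are ergodic gluing cubespaces $Z_n$,
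connected by $s$-fibrations, with
\begin{equation}\label{eq:tower}
Z=\varprojlim Z_n,\qquad g=\varprojlim\,(h_n\colon Z_n\to Y),
\end{equation}
where each $h_n$ is a \textbf{Lie fibration}: an $s$-fibration whose structure
groups are Lie groups.

\begin{theorem}\label{thm:general}
In this situation the following hold.
\begin{enumerate}
\item Each $h_n$ is locally trivial: every $y\in Y$ has a neighborhood $U$ and a
homeomorphism $U\times h_n^{-1}(y)\to h_n^{-1}(U)$ over $U$ which is a cubespace
isomorphism on each fiber.
\item There are simply connected finite-dimensional Lie groups $H^{(n)}$, with
filtrations of degree at most $s$ by connected subgroups, and continuous actions
on $Z_n$ in which $H^{(n)}_i$ acts on every fiber by $i$-translations. The maps
$Z_{n+1}\to Z_n$ are equivariant for homomorphisms sending each $H^{(n+1)}_i$ onto
$H^{(n)}_i$. For all $y\in Y$, $k\ge0$ and $c\in C^k(g^{-1}(y))$, the connected
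component of $c$ in $C^k(g^{-1}(y))$ is
\[
\varprojlim\ \HK^k(H^{(n)}_\bullet)/\Stab(c_n),
\]
where $c_n$ is the image of $c$ in $C^k(Z_n)$.
\item Fibers of $g$ over the same path component of $Y$ are isomorphic cubespaces.
\end{enumerate}
\end{theorem}

For strongly connected fibers, (2) gives a simultaneous representation of all
fibers, as in \cite[Theorem 1.27(3)]{GL}. Statement (3) removes the Lie hypothesis
from \cite[Theorem 1.28]{GL}, as proposed at the end of \cite[\S4]{GL}.

\begin{remark}
The groups used in \cite{GL} are the identity components of the groups of all
fiberwise translations. They are called Lie groups there, but they are in general
infinite-dimensional: for $\bT^2\to\bT$ one gets the identity component of
$C(\bT,\bT)$. So finite dimensionality in (2) is new even for connected fibers.
The stabilizers in (2) become discrete after dividing by the kernel of the action
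on the given fiber. We do not assert that they are discrete in $H^{(n)}$.
\end{remark}

\subsection{Fibers arising from dynamical systems}
Let $(G,X)$ be a minimal system, where $G$ is any topological group. The
\textbf{dynamical cubes} $C^k(X)$ form the orbit closure of a constant cube under
the group $\HK^k(G)$ generated by the actions of $G$ on the hyperfaces. One writes
$(x,x')\in\NRP^{[s]}(X)$ if $\llcorner^{s+1}(x;x')$ is a cube \cite{GGY}. A factor
map $\pi\colon X\to Y$ is an \textbf{extension of degree at most $s$} if no two
distinct points of a fiber are related by $\NRP^{[s]}(X)$. Our first dynamical
result answers both parts of \cite[Question 6.3]{GL}.

\begin{theorem}\label{thm:distal}
Every distal extension of minimal systems is a fibration. In particular, every
extension of finite degree is a fibration.
\end{theorem}

Gutman and Liang asked whether every fiber of such a fibration of finite degree is
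isomorphic, as a cubespace, to an inverse limit of nilmanifolds
\cite[Question 1.40]{GL}. The next two theorems are our main results. They show
that the answer is positive exactly for $s\le3$.

\begin{theorem}\label{thm:positive}
Let $\pi\colon(G,X)\to(G,Y)$ be an extension of degree at most $s$ between minimal
systems, and let $F=\pi^{-1}(y)$. Then $F$ is an inverse limit of nilmanifolds,
with fibrations as connecting maps, in each of the following cases:
\begin{enumerate}
\item $s\le3$;
\item $G$ has a dense subgroup generated by a compact set;
\item the structure groups of $F$ are Lie groups.
\end{enumerate}
In case \textup{(3)}, $F$ is itself a nilmanifold. In cases \textup{(2)} and
\textup{(3)} the nilmanifolds can be chosen independently of $y$.
\end{theorem}

\begin{theorem}\label{thm:negative}
The group $\bZ^\omega=\bigoplus_{\mathbb N}\bZ$ has a minimal system $X$ with
$\NRP^{[4]}(X)$ trivial whose cubespace is not isomorphic to an inverse limit of
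nilmanifolds. This remains so if the connecting maps may be arbitrary morphisms
and the degrees of the nilmanifolds may be unbounded.
\end{theorem}

\begin{remark}
Theorem \ref{thm:positive}(1) appears to be new even when $Y$ is a point. It is a
statement about cubespaces, and $G$ need not act on the nilmanifolds. By Theorem
\ref{thm:positive}(3), the system in Theorem \ref{thm:negative} is not an inverse
limit of dynamical factors with Lie structure groups. Hence the equivariant form
of \eqref{eq:tower} stated in \cite[Theorem 1.39]{GL} needs a hypothesis on $G$.
We do not use that statement.
\end{remark}

\subsection{Conventions}
Spaces are compact and metrizable, and nilspaces are ergodic. Subsets carry the
induced cubes. Homomorphisms between compact groups are continuous unless we say
otherwise. Numbers of statements in \cite{GL} refer to the arXiv version.

\subsection{Structure of the paper}
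Section \ref{sec:lifting} lists the results we quote and proves a lifting lemma
used throughout. Theorems \ref{thm:general} and \ref{thm:distal} are proved in
Sections \ref{sec:components} and \ref{sec:distal}. In Section
\ref{sec:translations} we construct translations of a fiber from the dynamics and
deduce cases (2) and (3) of Theorem \ref{thm:positive}. Section \ref{sec:three}
treats case (1), and Section \ref{sec:four} proves Theorem \ref{thm:negative}.

\section{Lifting morphisms through Lie towers}\label{sec:lifting}

\subsection{Quoted results}
For a compact abelian group $D$ and $d\ge0$, the cubes of $\cD_d(D)$ are the maps
$\omega\mapsto\sum_{|S|\le d}\omega^Sa_S$, where $a_S\in D$ and
$\omega^S=\prod_{j\in S}\omega_j$. A \textbf{$(D,d)$-bundle} is a morphism $T\to N$
which is a principal $D$-bundle, such that each $C^k(T)\to C^k(N)$ is onto and its
fibers are orbits of $C^k(\cD_d(D))$. Such a map is a fibration. These bundles can
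be pulled back along morphisms and pushed forward along homomorphisms. Their
isomorphism classes form an abelian group $H^d(N,D)$ under the Baer sum. A class
vanishes if and only if the bundle has a section which is a morphism. A
\textbf{Lie tower} is a finite composition of such bundles whose groups are Lie.

We use the following facts.

\smallskip\noindent\textbf{(F1)} Fibrations are onto on cubes. More generally, a
lift of a cube given on a downward closed set of vertices extends, provided it is
a cube on each face inside that set. If $f$ and $f'\circ f$ are fibrations, so is
$f'$. Corner completion implies gluing. An $s$-fibration between ergodic gluing
cubespaces is a composition of $(A_i,i)$-bundles, $1\le i\le s$, and the $A_i$ are
its \textbf{structure groups} \cite[\S\S6--7]{GMV1}. Its fibers are nilspaces with
the same structure groups \cite[Proposition 3.8]{GL}. For a nilspace $N$ the
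bundles are $N/{\sim_i}\to N/{\sim_{i-1}}$, and $N$ is \textbf{Lie-fibered} if all
$A_i(N)$ are Lie.

\smallskip\noindent\textbf{(F2)} A morphism of nilspaces induces homomorphisms of
structure groups, for which the induced maps of the factors $N/{\sim_i}$ are
equivariant. It is a fibration (an isomorphism) if and only if these homomorphisms
are surjective (bijective). The two maps of a $1$-arrow induce the same
homomorphisms. If $(\id,\tau)$ is an $i$-arrow, continuous or not, then $\tau$
acts on $N/{\sim_i}$ as an element of $A_i(N)$, which we call its \textbf{shift}.
In degree at most $s$, the group $A_s(N)$ acts by $s$-translations. See
\cite[\S\S3.2--3.3]{Can1}.

\smallskip\noindent\textbf{(F3)} Every nilspace is an inverse limit of Lie-fibered
nilspaces along fibrations \cite{ACS}, \cite[Theorem 1.26]{GMV3}.

\smallskip\noindent\textbf{(F4)} Let $N$ be Lie-fibered. Then $\Aut_1(N)$ is a
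second countable Lie group with discrete point stabilizers. The shifts of
$\Aut_i(N)$ form an open subgroup of $A_i(N)$. The orbits of
$\HK^k(\Aut^\circ_\bullet(N))$ in $C^k(N)$ are open, where $\circ$ denotes the
identity component \cite[\S3]{GMV2}. A fibration $N'\to N$ of Lie-fibered
nilspaces is equivariant for surjective continuous homomorphisms
$\Aut_i^\circ(N')\to\Aut_i^\circ(N)$ \cite[Theorem 1.27]{GMV3}.

\smallskip\noindent\textbf{(F5)} A \textbf{cocycle} on $C^\ell(N)$, $\ell\ge1$, is
a continuous function which is additive under gluing, is invariant under
permutations of coordinates, and changes sign under reflections. Put
$\partial^\ell f(c)=\sum_\omega(-1)^{|\omega|}f(c(\omega))$. On a nilspace every
$\bR^m$-valued cocycle $\rho$ equals $\partial^\ell f$ for a continuous $f$ with
$\|f\|_\infty\le\|\rho\|_\infty$: one averages $\rho$ over the cubes with a given
first vertex \cite[Lemma 3.19]{ACS}, \cite[\S2.8]{Can2}. If $D$ is Lie, a morphism
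$N\to\cD_d(D)$ sufficiently close to $0$ is constant \cite[Theorem 5.2]{GMV2}.

\smallskip\noindent\textbf{(F6)} For a minimal system, $\HK^k(G)$ acts minimally
on $C^k(X)$. The relations $\NRP^{[s]}$ are closed invariant equivalence
relations, decreasing in $s$. A factor map sends cubes onto cubes and $\NRP^{[s]}$
onto $\NRP^{[s]}$. The system $X/\NRP^{[s]}(X)$ is distal and is a nilspace of
degree at most $s$ \cite[\S\S3, 4, 6, 7]{GGY}. If $G$ has a dense subgroup
generated by a compact set, this system is an inverse limit of nilmanifolds on
which $G$ acts by translations \cite[Theorems 1.4 and 1.29]{GMV3}.

\subsection{Families of nilspaces}
A \textbf{family} is a cubespace $W$ in which $C^1(W)$ is an equivalence relation
whose classes are nilspaces. Every cube then lies in one class. A union of classes
is called \textbf{saturated}. The next lemma is a version with parameters of the
correction argument of \cite{ACS,GMV2}.

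\begin{lemma}\label{lem:lift}
Let $W$ be a family, $W_0\subseteq W$ a closed saturated set, $T\to N$ a Lie tower
and $\phi\colon W\to N$ a morphism. Every morphism $W_0\to T$ lifting $\phi$
extends to a morphism lifting $\phi$ on a closed saturated neighborhood of $W_0$.
\end{lemma}

\begin{proof}
We first show that an $\bR^m$-valued cocycle $\rho$ on $C^\ell(W)$ which vanishes
on $C^\ell(W_0)$ equals $\partial^\ell f$ for a continuous $f$ vanishing on $W_0$.
Assume $\rho\ne0$, and let $P$ be the compact space of classes. For $p\in P$,
(F5) and the Tietze theorem give $f_p\colon W\to\bR^m$ with
$\|f_p\|_\infty\le\|\rho\|_\infty$ and $\partial^\ell f_p=\rho$ over $p$. Over a
neighborhood $U_p$ of $p$ the error is at most $\|\rho\|_\infty/2$. For classes in
$W_0$ take $f_p=0$, and for the others take $U_p$ disjoint from the image of
$W_0$. Functions on $P$ are constant on cubes, so a partition of unity on $P$
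gives $f$ with
\[
f|_{W_0}=0,\qquad \|f\|_\infty\le\|\rho\|_\infty,\qquad
\|\rho-\partial^\ell f\|_\infty\le\|\rho\|_\infty/2 .
\]
Iterating and summing proves the claim.

By induction and pullback we may assume that $T\to W$ is a single $(D,d)$-bundle
with a section over $W_0$ which is a morphism. As $D$ is Lie, the bundle is
locally trivial with manifold fibers. So the section extends to a continuous
section $\sigma$ near $W_0$. For a $(d+1)$-cube $c$ write
$\sigma(c)=\alpha\cdot\tilde c$, where $\tilde c$ is a cube over $c$, and put
$\rho(c)=\sum_\omega(-1)^{|\omega|}\alpha(\omega)$. This discrepancy does not
depend on $\tilde c$, and it is a cocycle because $T$ is gluing. It vanishes
identically if and only if $\sigma$ is a morphism. On a small closed saturated
neighborhood of $W_0$ it is close to $0$, so it is the exponential of a cocycle
with values in the Lie algebra of $D$. Let $f$ be given by the claim for that
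cocycle. Then $\exp(-f)\cdot\sigma$ is the required morphism.
\end{proof}

For inverse limits along fibrations, results of the following kind go back to
Szegedy; compare \cite{CGSS1}. We need arbitrary connecting morphisms.

\begin{lemma}\label{lem:stage}
Let the nilspace $X$ be an inverse limit of nilspaces $M_n$ along morphisms, with
projections $p_n$. Every morphism from $X$ to a Lie-fibered nilspace has the form
$f_n\circ p_n$ for some $n$ and some morphism $f_n$.
\end{lemma}

\begin{proof}
By induction on the degree of the target, it suffices to treat $f\colon X\to T$,
where $q\colon T\to N$ is a $(D,d)$-bundle with $D$ Lie and $qf$ factors through
$M_n$. Let
\[
W=\varprojlim_m\,(M_n\sqcup\dots\sqcup M_m)=X\sqcup\bigsqcup_{m\ge n}M_m ,
\]
where the connecting map sends $M_{m+1}$ to $M_m$ and is the identity elsewhere.
This is a family. The morphism $W\to M_n\to N$ has the lift $f$ on $X$. By Lemma
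\ref{lem:lift} it has lifts $f_m$ on $M_m$ for all large $m$, and $f_mp_m\to f$
uniformly. The difference of $f$ and $f_mp_m$ is a morphism $X\to\cD_d(D)$. For
large $m$ it is a constant by (F5), and we absorb this constant into $f_m$.
\end{proof}

Let $N^{[k]}$ be the space $C^k(N)$ with set of $n$-cubes $C^{k+n}(N)$.

\begin{lemma}\label{lem:cubetower}
If $N$ is Lie-fibered, the map $N^{[k]}\to N$, $c\mapsto c(\vec0)$, is a Lie
tower.
\end{lemma}

\begin{proof}
Put $N_d=N/{\sim_d}$ and $T_d=N_d^{[k]}\times_{N_d}N$. Then $T_0=N$, and
$T_d=N^{[k]}$ for large $d$. The map $T_d\to T_{d-1}$ is onto on $n$-cubes. Its
fibers there are the orbits of the group of maps
\[
(\omega,\nu)\mapsto\sum_{1\le|S|\le d}\omega^Sa_S(\nu),\qquad
a_S\in C^n(\cD_{d-|S|}(A_d(N))).
\]
Dividing by the summands one at a time writes $T_d\to T_{d-1}$ as a composition of
$(A_d(N),d-|S|)$-bundles.
\end{proof}

\subsection{Groups of configurations}
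A \textbf{cubical structure} on a group $H$ is a sequence of subgroups
$L_k\le H^{\{0,1\}^k}$, with $L_0=H$, stable under morphisms of discrete cubes. No
topology is involved. Part (1) below is Moore's argument for simplicial groups.

\begin{lemma}\label{lem:moore}
Let $L_\bullet$ be a cubical structure on $H$.
\begin{enumerate}
\item Every corner of $L_\bullet$ has a completion.
\item Suppose that $H$ acts on a set and $\llcorner^i(x;x')\in L_i\cdot\Box^i(x)$.
Then $x'=hx$ for some $h$ with $\llcorner^i(1;h)\in L_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_0$ be a $k$-corner, and let $r_j$ set the $j$-th coordinate to $0$. Define
$b_j=a_{j-1}\circ r_j\in L_k$ and $a_j=b_j^{-1}a_{j-1}$. By induction $a_j$ is a
corner equal to $1$ on the faces $\{\omega_l=0\}$, $l\le j$. Hence
$b_1\cdots b_k$ completes $a_0$.

For (2), write $\llcorner^i(x;x')=\theta\cdot\Box^i(x)$. Apply (1) to the cubical
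structure induced on $\Stab(x)$. This gives $\gamma\in L_i$ with values in
$\Stab(x)$ which agrees with $\theta$ off $\vec1$. Then
$\theta\gamma^{-1}=\llcorner^i(1;h)$ with $hx=x'$.
\end{proof}

We also record a standard criterion.

\begin{lemma}\label{lem:criterion}
Let $N$ be Lie-fibered. If for each $i$ every element of $A_i(N)$ is the shift of
an $i$-translation, then $N$ is a nilmanifold.
\end{lemma}

\begin{proof}
By downward induction $\Aut_i(N)$ is transitive on each $\sim_{i-1}$-class. By
(F4) and the open mapping theorem, $N=\Aut_1(N)/\Gamma$ with $\Gamma$ discrete and
$\Gamma\cap\Aut_i(N)$ cocompact in $\Aut_i(N)$. If two cubes agree at all
$\omega'<\omega$, where $\omega\ne\vec0$, their values at $\omega$ are
$\sim_{|\omega|-1}$-related. They can therefore be made equal by applying an
element of $\Aut_{|\omega|}(N)$ on the face $\{\omega'\ge\omega\}$. Proceeding in
order of increasing $|\omega|$ shows that $\HK^k(\Aut_\bullet(N))$ is transitive
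on $C^k(N)$.
\end{proof}

\section{Connected components of fibers}\label{sec:components}

In this section a space over a base $P$ carries only the cubes contained in its
fibers. Thus $Z_n$ over $Y$ is a family, and so is $P\times F$ for a nilspace $F$.

\begin{lemma}\label{lem:trivial}
Let $W\to P\times F$ be a Lie tower. Near each $p\in P$ it is isomorphic, over
$P\times F$, to $P\times W_p$. If $P=[0,1]$, there is such an isomorphism over all
of $P$.
\end{lemma}

\begin{proof}
By induction assume that the tower is one bundle. The difference of $W$ and
$P\times W_p$ splits over $\{p\}\times F$, hence over a neighborhood by Lemma
\ref{lem:lift}. If $P=[0,1]$, subdivide it into intervals on which the bundle is
constant. Compose the successive isomorphisms with constant bundle isomorphisms so
that they agree at the endpoints.
\end{proof}

In particular every Lie fibration is locally trivial. The lemma refines the
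homotopy argument of \cite[\S4]{GL}, which adapts one of Rees \cite{Rees}. The
gain is that the new trivialization covers a prescribed one on the whole interval.

\begin{proof}[Proof of Theorem \ref{thm:general}]
The map $Z_{n+1}\to Z_n$ restricts to fibrations
$h_{n+1}^{-1}(y)\to h_n^{-1}(y)$ of Lie-fibered nilspaces. Its structure groups
are the kernels of the induced homomorphisms, so it is a Lie tower. Lemma
\ref{lem:trivial} gives (1), with compatible local trivializations of $h_n$ and
$h_{n+1}$. After pulling back along a path in $Y$, it gives compatible
trivializations of all the $h_n$ over $[0,1]$. Their inverse limit proves (3).

For (2), let $\mathfrak a_{n,i}(y)$ be the Lie algebra of $\Aut_i(h_n^{-1}(y))$.
The transition maps in (1) act continuously on translation groups by conjugation.
So $\mathfrak a_{n,\bullet}$ is a locally trivial bundle of filtered Lie algebras
over $Y$. By (F4) there are bracket-preserving surjections
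$\mathfrak a_{n+1,i}\to\mathfrak a_{n,i}$. They are bundle maps, being constant in
compatible trivializations.

Choose inductively finite sets $\Sigma_{n,i}\ni0$ of continuous sections which
span every fiber of $\mathfrak a_{n,i}$. To obtain $\Sigma_{n+1,i}$, lift the
elements of $\Sigma_{n,i}$ and add finitely many sections spanning the kernel
bundle. Give the elements of $\Sigma_{n,j}$ weight $j$, and let
$\mathfrak h_{n,i}$ be the real span of their iterated brackets of total weight at
least $i$. Brackets of weight greater than $s$ vanish. Hence
$\mathfrak h_{n,\bullet}$ is a finite-dimensional filtered nilpotent Lie algebra.
By construction $\mathfrak h_{n+1,i}$ maps onto $\mathfrak h_{n,i}$, and
$\mathfrak h_{n,i}$ maps onto every $\mathfrak a_{n,i}(y)$.

Let $H^{(n)}_i=\exp\mathfrak h_{n,i}$ be the simply connected groups, acting by
$\exp(\xi)\cdot z=\exp(\xi(h_n(z)))z$. On the fiber over $y$, the group
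$H^{(n)}_i$ induces exactly $\Aut_i^\circ(h_n^{-1}(y))$. So the orbits of
$\HK^k(H^{(n)}_\bullet)$ in $C^k(h_n^{-1}(y))$ are open by (F4). Being connected,
they are the components. Finally, a component of an inverse limit of compact
spaces is the inverse limit of the corresponding components.
\end{proof}

\section{Distal extensions of minimal systems are fibrations}\label{sec:distal}

\begin{proof}[Proof of Theorem \ref{thm:distal}]
We use the reduction of \cite[\S5]{GL}. A distal extension is a countable
transfinite tower of isometric extensions \cite[Chapter V, Theorem 3.34]{dV}, and
fibrations are stable under composition and inverse limits. For an isometric
extension $X\to Y$ there is a minimal system which is a compact group extension of
both $X$ and $Y$ \cite[Lemma 5.4]{GL}. By (F1) we may thus assume that $Y=X/K$,
where $K$ is a compact group commuting with $G$.

Let $L_k$ be the group of $a\in K^{\{0,1\}^k}$ with $aC^k(X)=C^k(X)$. Every
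$a\in K^{\{0,1\}^k}$ commutes with $\HK^k(G)$, which is minimal on $C^k(X)$. So
$a\in L_k$ as soon as $a$ maps one cube to a cube. Testing on constant cubes shows
that $L_\bullet$ is a cubical structure.

Let $\lambda$ be a corner of $X$ and let $c$ complete its image in $Y$. Lift $c$
to a cube $\tilde c$, and write $\lambda=a\tilde c$ off $\vec1$. Then $a$ is a
corner of $L_\bullet$. By Lemma \ref{lem:moore} it has a completion $a'$, and
$a'\tilde c$ completes $\lambda$ over $c$.

An extension of degree at most $s$ is distal, because proximal points have the
same image in the distal system $X/\NRP^{[s]}(X)$.
\end{proof}

\begin{lemma}\label{lem:reduce}
Let $\pi\colon X\to Y$ be an extension of degree at most $s$ between minimal
systems. Put $\bar X=X/\NRP^{[s]}(X)$ and $\bar Y=Y/\NRP^{[s]}(Y)$. Then each fiber
$F=\pi^{-1}(y)$ maps isomorphically onto the corresponding fiber $\bar F$ of
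$\bar X\to\bar Y$.
\end{lemma}

\begin{proof}
Both maps are fibrations, and $F\to\bar F$ is injective by hypothesis. Hence $F$
and $\bar F$ are nilspaces of degree at most $s$. Suppose that $x\in X$ maps into
$\bar F$. Then $\llcorner^{s+1}(\pi x;y)$ is a cube, and it lifts to a cube
$\llcorner^{s+1}(x;x')$. The point $x'\in F$ has the same image as $x$, so
$F\to\bar F$ is bijective. For $i\le s$, (F6) shows that $\NRP^{[i]}(X)$ is the
full preimage of $\NRP^{[i]}(\bar X)$. So the bijection preserves each $\sim_i$ in
both directions, and it is an isomorphism by (F2).
\end{proof}

\section{Translations of dynamical fibers}\label{sec:translations}

By Lemma \ref{lem:reduce}, in proving Theorem \ref{thm:positive} we may assume that
$X$ and $Y$ are distal and are nilspaces of degree at most $s$. We do so in this
section, and fix $F=\pi^{-1}(y)$. The difficulty is that $G$ does not preserve
$F$. We use elements which move $F$ to a nearby fiber, and return by Lemma
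\ref{lem:lift}.

\begin{lemma}\label{lem:return}
Let $N$ be Lie-fibered, let $U$ be a closed neighborhood of $y$, and let
$\phi\colon\pi^{-1}(U)\to N$ be continuous and a morphism on each fiber. Let
$c\in C^k(F)$ and $x=c(\vec0)$. There are morphisms
$\psi=(\psi_\omega)\colon F\to N^{[k]}$ with $\psi(x)$ arbitrarily close to
$\phi(c)$ and with $\psi_{\vec0}=\phi\circ g|_F$ for some $g\in G$ such that
$gy\in U$. If $k=1$, one can take $g=1$.
\end{lemma}

\begin{proof}
Let $W$ be the set of $c'\in C^k(X)$ with $\pi c'(\vec0)\in U$. Give it those
cubes of $X^{[k]}$ whose image in $Y^{[k]}$ is constant. It has corner completion
by (F1), and completions in dimension $s+1$ are unique. So $W$ is a family. The
morphism $c'\mapsto\phi(c'(\vec0))$ lifts to $N^{[k]}$ on the closed saturated set
$C^k(F)$, by $c'\mapsto\phi(c')$. By Lemmas \ref{lem:lift} and
\ref{lem:cubetower} this lift extends to a lift $\Phi$ on a saturated neighborhood
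of $C^k(F)$.

Choose $\mathbf g\in\HK^k(G)$ with $\mathbf g\Box^k(x)$ close to $c$. If $k=1$,
minimality allows us to take $\mathbf g(0)=1$. The map
$x'\mapsto\mathbf g\Box^k(x')$ is a morphism $F\to W$. Its image lies in one
class, hence in the domain of $\Phi$. Put $\psi(x')=\Phi(\mathbf g\Box^k(x'))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}\textup{(3)}]
Here $\pi$ is a Lie fibration, so it is locally trivial. The isomorphism type of
the fiber is locally constant and $G$-invariant, hence constant.

Let $L_k$ be the set of $\theta\in\Aut_1(F)^{\{0,1\}^k}$ for which
$x\mapsto\theta\Box^k(x)$ is a morphism $F\to F^{[k]}$. These sets are stable
under morphisms of discrete cubes and contain $\HK^k(\Aut_\bullet(F))$. If
$\theta\in L_k$ and $q\in C^{k+n}(F)$, then
$(\omega,\omega',\nu)\mapsto\theta_\omega q(\omega',\nu)$ is a cube, and so is its
restriction to $\omega'=\omega$. Thus $\theta\in L_k$ if and only if $\theta$ maps
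every $C^{k+n}(F)$ into itself. Translations act distally, because on $F/{\sim_i}$
they commute with $A_i(F)$. A closed set which is forward invariant under a distal
homeomorphism is invariant. Hence $L_k$ is a group, and $L_\bullet$ is a cubical
structure.

Let $c\in C^k(F)$ and $x=c(\vec0)$. Apply Lemma \ref{lem:return} with $N=F$ and
with $\phi$ coming from a local trivialization, normalized so that $\phi|_F=\id$.
Then $\psi_{\vec0}$ is an automorphism of $F$. Put
$\theta_\omega=\psi_\omega\psi_{\vec0}^{-1}$. Each $(\id,\theta_\omega)$ is a
$1$-arrow, so $\theta\in L_k$. Moreover $\theta$ sends a constant cube close to
$\Box^k(x)$ to a cube close to $c$. The orbits of $L_k$ are open by (F4), so
$c\in L_k\cdot\Box^k(x)$.

If $x\sim_{i-1}x'$, Lemma \ref{lem:moore}(2) now gives an $i$-translation sending
$x$ to $x'$. By Lemma \ref{lem:criterion}, $F$ is a nilmanifold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}\textup{(2)}]
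Write $X=\varprojlim X_n$ as in (F6). Let $Z_n$ be the image of $X$ in
$X_n\times Y$, with its dynamical cubes, and let $F_n$ be its fiber over $y$. Then
$F=\varprojlim F_n$, and the connecting maps are fibrations by Theorem
\ref{thm:distal}. Since $G$ acts on $X_n$ by translations, the injection
$F_n\to X_n$ is a morphism. By (F3) and Lemma \ref{lem:stage} it factors through a
fibration onto a Lie-fibered nilspace. That fibration is injective, hence an
isomorphism. By case (3), $F_n$ is a nilmanifold whose isomorphism type does not
depend on $y$.
\end{proof}

For a general group we retain two properties of $F$. The second comes from the
enveloping semigroup, which has been used to study dynamical cubes in
\cite{GGY,QZ,AD}.

\begin{proposition}\label{prop:T}
The fiber $F$ has the following properties.
\begin{itemize}
\item[(T1)] Let $\phi\colon F\to N$ be a fibration onto a Lie-fibered nilspace.
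For all $x\in F$ and $z\in N$ there is a continuous $\psi$ with $\psi(x)=z$ such
that $(\phi,\psi)$ is a $1$-arrow.
\item[(T2)] If $x\sim_1x'$ in $F$, there is a possibly discontinuous map
$t\colon F\to F$ with $t(x)=x'$ such that $(\id,t)$ is a $2$-arrow.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:lift}, applied to $N\to\{*\}$, the map $\phi$ extends to nearby
fibers. Lemma \ref{lem:return} with $k=1$ gives a $1$-arrow $(\phi,\psi)$ with
$\psi(x)$ close to $z$. By (F4) we can compose $\psi$ with a translation of $N$ to
get $\psi(x)=z$.

For (T2), let $E$ be the Ellis group of $X$, and let $L_k$ be the closure of
$\HK^k(G)$ in $E^{\{0,1\}^k}$. It is the enveloping semigroup of a distal action,
hence a group. So $L_\bullet$ is a cubical structure, and
$C^k(X)=L_k\cdot\Box^k(x)$. Lemma \ref{lem:moore}(2) gives $t\in E$ with $tx=x'$
and $\llcorner^2(1;t)\in L_2$. As $L_{n+2}$ preserves $C^{n+2}(X)$, the pair
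$(\id,t)$ is a $2$-arrow. The map induced by $t$ on $Y$ fixes $y$, so $t$
preserves $F$.
\end{proof}

\section{Extensions of degree three}\label{sec:three}

Case (1) of Theorem \ref{thm:positive} follows from Proposition \ref{prop:T} and
the next result.

\begin{theorem}\label{thm:three}
A nilspace $F$ of degree at most $3$ satisfying \textup{(T1)} and \textup{(T2)} is
an inverse limit of nilmanifolds along fibrations.
\end{theorem}

\subsection{The main steps of the proof}
Fix a fibration $F\to N$ with $N$ Lie-fibered. We shall factor it through a
nilmanifold. Put
\[
A=A_1(F),\quad B=A_2(F),\quad B'=A_2(N),\quad C=A_3(N),\quad K=\ker(B\to B').
\]
Let $Q=F/{\sim_2}$, and identify $F/{\sim_1}$ with $A$. Call a closed subgroup
$L\le K$ \textbf{admissible} if $K/L$ is Lie. For such $L$ define
\[
Q_L=Q/L,\qquad E_L=Q_L\times_{N/\sim_2}N .
\]
The nilspace $E_L$ has structure groups $A$, $B/L$, $C$. The maps $F\to E_L\to N$
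are fibrations by (F2).

Apply (F3) to $E_L$. Decreasing chains of closed subgroups of the Lie groups $B/L$
and $C$ stabilize. So $E_L\to N$ factors, by Lemma \ref{lem:stage}, through a
Lie-fibered factor $N'$ with structure groups $A'$, $B/L$, $C$. By (F2),
\begin{equation}\label{eq:EL}
E_L=A\times_{A'}N'.
\end{equation}
Let $S(L)\le A$ be the group of shifts of translations of $E_L$. A translation of
$N'$, together with any lift of its shift to $A$, gives a translation of $E_L$.
Hence $S(L)$ is open by (F4).

\begin{lemma}\label{lem:second}
For every admissible $L$, each element of $B/L$ is the shift of a $2$-translation
of $E_L$.
\end{lemma}

\begin{proposition}\label{prop:choose}
There is an admissible $L$ with $S(L)=A$.
\end{proposition}

The proposition is the main point. Shrinking $L$ removes obstructions to lifting a
translation from $Q_L$ to $E_L$, but it may create obstructions to lifting it from
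$Q_K$ to $Q_L$. We have to show that this process can be stopped.

\begin{proof}[Proof of Theorem \ref{thm:three}]
Take $L$ as in Proposition \ref{prop:choose}. Choose finitely many translations of
$E_L$ whose shifts meet every component of $A'$, and finitely many
$2$-translations whose shifts meet every component of $B/L$. By \eqref{eq:EL},
$E_L$ is an inverse limit of spaces $M=A''\times_{A'}N'$, with $A''$ a Lie
quotient of $A$. By Lemma \ref{lem:stage} the $N'$-coordinates of the chosen
translations factor through one such $M$. So these translations descend to $M$.

The shifts of $\Aut_1(M)$ form an open subgroup of $A''$ which contains
$\ker(A''\to A')$ and whose image meets every component of $A'$. This subgroup is
therefore $A''$. Likewise the shifts of $\Aut_2(M)$ fill $B/L$, and those of
$\Aut_3(M)$ fill $C$ by (F2). By Lemma \ref{lem:criterion}, $M$ is a nilmanifold.
The maps $F\to M\to N$ are fibrations.

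Now write $F=\varprojlim N_n$ as in (F3), and apply this to $N=N_n$. By Lemma
\ref{lem:stage} and (F1), $F\to M$ factors through a fibration $N_{n'}\to M$ with
$n'>n$. Repeating the construction interlaces a sequence of nilmanifolds with a
subsequence of the $N_n$.
\end{proof}

\subsection{Obstructions to lifting translations}
We use the translation bundles of Antol\'in Camarena and Szegedy; see
\cite[\S3.3]{Can1}. Let $q\colon T\to V$ be a $(D,d)$-bundle over a nilspace, and
let $\tau\in\Aut_i(V)$ with $i<d$. Consider the pairs $(x,x')\in T^2$ with
$qx'=\tau qx$, modulo the diagonal action of $D$. Take as cubes the images of the
pairs $(c,c')$ for which $\llcorner^i(c;c')$ is a cube. This is a $(D,d-i)$-bundle
over $V$. Its class
\[
\ob(\tau)\in H^{d-i}(V,D)
\]
vanishes if and only if $\tau$ lifts to a $D$-equivariant $i$-translation of $T$.
The construction commutes with pushforward, and with pullback along morphisms
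intertwining the translations. For $i=1$, composing pairs and gluing gives
\begin{equation}\label{eq:cocycle}
\ob(\tau\tau')=\tau'^*\ob(\tau)+\ob(\tau').
\end{equation}
An $i$-arrow $(\phi,\psi)$ from $F$ to $T$ with $q\psi=\tau q\phi$ defines a
cube-preserving lift of $q\phi$ to this bundle.

\begin{lemma}\label{lem:H1}
Let $V$ be a nilspace. Every $(D,1)$-bundle over $V$ is pulled back from an
extension $0\to D\to\tilde A\to A_1(V)\to0$ of compact abelian groups.
Translations act trivially on $H^1(V,D)$, and this group vanishes if $D$ is a
torus. If $D$ is Lie and the extension splits as an extension of abstract groups,
then the class vanishes.
\end{lemma}

\begin{proof}
The total space $T$ is a nilspace. The group $D$ acts freely on $T/{\sim_1}$,
since $\llcorner^2(0;a)$ is a cube of $\cD_1(D)$ only for $a=0$. The quotient is
$V/{\sim_1}$, because $T\to V$ is a fibration. So $T$ is pulled back from
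$\tilde A=A_1(T)$. Rotations of $A_1(V)$ lift to $\tilde A$, so translations fix
the class. An extension by a torus splits, since the dual of a torus is free.

For the last assertion we may therefore assume $D=\bZ/m\bZ$. An abstract
retraction $\tilde A\to D$ kills the closed subgroup $m\tilde A$. So $D$ embeds in
the compact group $\tilde A/m\tilde A$. Extending a faithful character of $D$ to
this group gives a continuous retraction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:second}]
An element $b\in B/L$ acts on $Q_L$ as a $2$-translation. The obstruction to
lifting it to $E_L$ lies in $H^1(Q_L,C)$, and comes from an extension $\tilde A$
of $A$. By (T2) there is a $2$-arrow $(\id,t)$ on $F$ whose shift maps to $b$. Its
image in $E_L$ gives a cube-preserving map from $F$ to the translation bundle, and
hence to $\cD_1(\tilde A)$, over $A$. This map is constant on $\sim_1$-classes. It
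induces a cube-preserving, hence affine, section $A\to\tilde A$, possibly
discontinuous. By Lemma \ref{lem:H1} the obstruction vanishes.
\end{proof}

Let $\kappa\in H^2(Q_K,K)$ be the class of $Q\to Q_K$.

\begin{lemma}\label{lem:kernel}
If $\eta\in H^2(Q_K,C)$ pulls back to zero on $F$, then $\eta=\chi_*\kappa$ for
some $\chi\in\Hom(K,C)$. The class $\eta$ pulls back to zero on $Q_L$ if and only
if it has this form with $\chi|_L=0$.
\end{lemma}

\begin{proof}
The total space $T$ of $\eta$ has degree at most $2$, so a morphism $F\to T$ over
$Q_K$ factors through $Q$. The induced homomorphism $B\to A_2(T)$ restricts to a
homomorphism $\chi$ from $K$ to $\ker(A_2(T)\to B')=C$. The map $Q\to T$ is
$\chi$-equivariant, so $\eta=\chi_*\kappa$. Finally, a $\chi$-equivariant map
factors through $Q_L$ exactly when $\chi|_L=0$.
\end{proof}

\subsection{Choosing the subgroup}
Put $\cT=\Aut_1(Q_K)$. For $\tau\in\cT$ let $\sh(\tau)\in A$ be its shift, and let
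\[
e(\tau)\in H^1(Q_K,K),\qquad o(\tau)\in H^2(Q_K,C)
\]
be the obstructions to lifting it to $Q$ and to $E_K$. By \eqref{eq:cocycle} and
Lemma \ref{lem:H1}, $e$ is a homomorphism. A translation of $Q_L$ commutes with
$B/L$, so it descends to $Q_{L'}$ whenever $L\le L'\le K$.

\begin{proof}[Proof of Proposition \ref{prop:choose}]
\emph{Step 1. For every admissible $L$ and every $a\in A$ there is $\tau\in\cT$
with shift $a$ which lifts to $Q_L$ and satisfies $o(\tau)=\chi_*\kappa$ for some
$\chi\in\Hom(K,C)$.}

Let $\phi\colon F\to E_L$ be the projection. Apply (T1) to $F\to N'$ and use
\eqref{eq:EL}. This gives a continuous $1$-arrow $(\phi,\psi)$ whose two maps
differ by $a$ in the $A$-coordinate. By (F2), the map $Q\to Q_L$ induced by $\psi$
is $L$-invariant. So it descends to a translation of $Q_L$, and further to some
$\tau\in\cT$. The image of the arrow in $E_K$ shows that $o(\tau)$ vanishes on
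$F$. Now apply Lemma \ref{lem:kernel}.

\smallskip
\emph{Step 2. The obstruction $e$ is controlled by a small subgroup of $K$.}

Embed the finitely generated dual group $\widehat{B'}$ in a divisible group
$I=\bQ^{r_1}\oplus(\bQ/\bZ)^{r_2}$ with
$I/\widehat{B'}\cong(\bQ/\bZ)^{r_1+r_2}$. Extend the embedding to a homomorphism
$\widehat B\to I$. Dually, the surjection $\widehat I\to B'$ lifts to $B$. Let
$R\le K$ be the image in $B$ of the kernel of this surjection. Then $R$ is a
topologically finitely generated profinite group, and $B/R\to B'$ has a
homomorphic section.

For $n\ge1$ let $\cT_n$ be the subgroup of those $\tau\in\cT$ such that
$\xi_*e(\tau)=0$ for every homomorphism $\xi$ from $K$ to a compact abelian Lie
group with $\xi|_{nR}=0$. We claim:
\begin{enumerate}
\item[(a)] $\cT_1=\cT$;
\item[(b)] $\tau^n\in\cT_n$ for every $\tau\in\cT$;
\item[(c)] there is an admissible $L_n\supseteq nR$ such that every $\tau\in\cT$
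which lifts to $Q_{L_n}$ lies in $\cT_n$.
\end{enumerate}

For (a), let $L=\ker\xi\supseteq R$. We must lift $\tau$ to $Q_L$. By Step 1 we
may assume that $\sh(\tau)=0$. Then $\tau(x)=\ell(x)\cdot x$ for a morphism
$\ell\colon Q_K\to\cD_1(B')$. Composing $\ell$ with the section $B'\to B/L$ gives
a lift. Claim (b) follows, since $\xi_*e(\tau^n)=(n\xi)_*e(\tau)$ and $n\xi$
vanishes on $R$.

For (c), Lemma \ref{lem:H1} shows that it suffices to test homomorphisms $\xi$
with values in $\bT[p^j]$, the subgroup of $\bT$ of prime power order $p^j$. If
$p\nmid n$, such a $\xi$ vanishes on $R$, and (a) applies. For each $p\mid n$,
consider the characters of the finite group $R/nR$ which extend to characters of
$K/nR$ of $p$-power order. For each of them choose such an extension of least
order. Let $L_n\le K$ be the common kernel of these finitely many extensions, and
suppose that $\tau$ lifts to $Q_{L_n}$. Given $\xi\colon K/nR\to\bT[p^j]$, let
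$\xi_0$ be the chosen extension of $\xi|_R$. By minimality $\xi_0$ also takes
values in $\bT[p^j]$. Then $(\xi-\xi_0)_*e(\tau)=0$ by (a), and
$(\xi_0)_*e(\tau)=0$ because $\xi_0$ factors through $K/L_n$. This proves (c).

\smallskip
\emph{Step 3. There is $n$ such that every $a\in A$ is the shift of some
$\tau\in\cT_n$ with $o(\tau)=\chi_*\kappa$ and $\chi|_{nR}=0$.}

Write $C$ as the product of a torus and a finite group of order $n_0$. Let
$\tau\in\cT_{n_0}$ and $\chi\in\Hom(K,C)$. The finite component of $\chi$ vanishes
on $n_0R$, so $\chi_*e(\tau)=0$. Thus $\tau$ lifts to the bundle $\chi_*\kappa$,
and $\tau^*\chi_*\kappa=\chi_*\kappa$. By \eqref{eq:cocycle},
\[
\cG=\{(\tau,\chi)\in\cT_{n_0}\times\Hom(K,C):\ o(\tau)=\chi_*\kappa\}
\]
is a subgroup of the direct product.

The group $\Sigma=\{\chi|_R:(\tau,\chi)\in\cG\}\le\Hom(R,C)$ embeds in a finite
power of $\bQ/\bZ$. Each of its primary components is therefore the direct sum of
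a finite group and a divisible group. Let $n_1$ be the index of the open subgroup
$S(K)$ in $A$. We can write $\Sigma=\Sigma_0\oplus\Sigma_1$, where
$n_0n_1\Sigma_1=\Sigma_1$ and $\Sigma_0$ is killed by some positive power $n$ of
$n_0n_1$. Note that $\cT_n\le\cT_{n_0}$.

Let $a\in A$. By Step 1 with $L=L_n$ and by (c), there is $(\tau_1,\chi_1)\in\cG$
with $\tau_1\in\cT_n$ and $\sh(\tau_1)=a$. Since $nn_1\Sigma_1=\Sigma_1$, there is
$(\tau_2,\chi_2)\in\cG$ with $(\chi_1+nn_1\chi_2)|_R\in\Sigma_0$. Since
$n_1A\subseteq S(K)$, there is $\tau_3\in\cT$ with $o(\tau_3)=0$ and
$\sh(\tau_3)=-n_1\sh(\tau_2)$. By (b), $(\tau_3^n,0)\in\cG$. The element
\[
(\tau,\chi)=(\tau_1\tau_2^{nn_1}\tau_3^{\,n},\ \chi_1+nn_1\chi_2)\in\cG
\]
has $\sh(\tau)=a$. Moreover $\tau\in\cT_n$ by (b), and $\chi|_{nR}=0$ because
$n\Sigma_0=0$.

\smallskip
\emph{Step 4. Conclusion.} For admissible $L$ with $nR\le L\le L_n$ we have
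\[
S(L)=\{\sh(\tau):\ \tau\in\cT_n,\ o(\tau)=\chi_*\kappa\text{ for some $\chi$ with }
\chi|_L=0\}.
\]
Indeed, by (c) and the definition of $\cT_n$, the elements of $\cT$ which lift to
$Q_L$ are exactly those of $\cT_n$. The obstruction to lifting further to $E_L$ is
the pullback of $o(\tau)$, and Lemma \ref{lem:kernel} says when it vanishes.

In this range, therefore, $S(L)$ increases as $L$ decreases, and the range is
closed under finite intersections. By Step 3, with $L=L_n\cap\ker\chi$, these open
subgroups cover $A$. By compactness one of them equals $A$.
\end{proof}

\section{A counterexample in degree four}\label{sec:four}

In degree four the analogue of Lemma \ref{lem:second} fails: the map in (T2) may
have no continuous substitute. Our example is the orbit closure of a generic
polynomial map, as in the polynomial orbit systems of \cite{CGSS3,AJS}. The
obstruction comes from the fact that a quadratic polynomial in infinitely many
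variables is a limit of sums of products of affine functions.

\subsection{An affine system}
Let $G=\bZ^\omega$. For a compact abelian group $D$, let $\Poly_d(D)$ be the group
of polynomial maps $G\to D$ of degree at most $d$; it is zero for $d<0$. Its
elements are uniquely of the form
$g\mapsto\sum_{|\alpha|\le d}\binom g\alpha c_\alpha$, with arbitrary
$c_\alpha\in D$. So under pointwise convergence it is a countable power of $D$.
Put
\[
(D_1,\dots,D_5)=(\bF_3,\bF_3,\bT,\bT,\bT),\qquad(d_1,\dots,d_5)=(1,2,1,2,4),
\]
\[
\tilde N=\prod_{j=1}^5\cD_{d_j}(D_j),\qquad
\cP_i=\prod_{j=1}^5\Poly_{d_j-i}(D_j)\quad(i\ge0).
\]
We denote the five coordinates by $(a,u,y,b,v)$. The group $G$ acts on $\cP_0$ by
$T_hf=f(\cdot+h)$, and $(T_h-1)\cP_i\subseteq\cP_{i+1}$.

\begin{lemma}\label{lem:generic}
For Haar almost every $f_0\in\cP_0$, the system $\tilde X=f_0+\cP_1$ is minimal,
and its dynamical cubes are exactly the maps
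\begin{equation}\label{eq:cubes}
\omega\mapsto f_0+P_\emptyset+\sum_{S\ne\emptyset}\omega^SP_S,\qquad
P_\emptyset\in\cP_1,\quad P_S\in\cP_{|S|}.
\end{equation}
\end{lemma}

\begin{proof}
The maps \eqref{eq:cubes} form a closed $\HK^k(G)$-invariant set containing the
constant cubes. We show that the orbit of $\Box^k(f_0)$ is dense in it.

Fix $r$ and $k$. Divide the basis vectors of $G$ after the first $r$ into disjoint
blocks $(h_0,\dots,h_k)$. To each block associate the map
\[
\bZ^r\times\bZ^{k+1}\to\tilde N,\qquad
(g,t)\mapsto f_0(g+t_0h_0+\dots+t_kh_k)-f_0(g).
\]
Different blocks involve disjoint sets of coefficients of $f_0$. So these maps are
independent, and each is Haar distributed in the compact group of polynomial maps
of degrees at most $(d_j)$ which vanish for $t=0$. Almost surely they are dense in
that group, for all $r$ and $k$. The group contains
$t_0P_\emptyset(g)+\sum_{S\ne\emptyset}t^SP_S(g)$. Evaluating at $t=(1,\omega)$
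and letting $r\to\infty$, we approximate \eqref{eq:cubes} by the cubes
$\omega\mapsto T_{h_0+\omega_1h_1+\dots+\omega_kh_k}f_0$.

In particular $f_0$ has a dense orbit. The action is distal: if
$f-f'\in\cP_i\setminus\cP_{i+1}$, then all $T_hf-T_hf'$ lie in the same nontrivial
coset of $\cP_{i+1}$. Hence it is minimal.
\end{proof}

Fix such an $f_0$. Since $\cP_5=0$, the relation $\NRP^{[4]}(\tilde X)$ is
trivial. By \eqref{eq:cubes}, evaluation at $0\in G$ is a morphism
$\tilde X\to\tilde N$.

\subsection{The factor}
Let $\iota\colon\bF_3\to\bT$ be the embedding with $\iota(1)=1/3$. The compact
group $\Lambda=\bF_3\times\Poly_1(\bF_3)$ acts on $\tilde X$ by
\begin{equation}\label{eq:action}
(m,n)\cdot(a,u,y,b,v)=\bigl(a,\ u,\ y+\iota m,\ b+\iota n,\ v+\iota(mua+nu)\bigr).
\end{equation}
This preserves $\tilde X$ because $mua+nu$ has degree at most $3$. The action of
$G$ normalizes that of $\Lambda$. So
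\[
X=\tilde X/\Lambda
\]
is a minimal $G$-system, and $\NRP^{[4]}(X)$ is trivial by (F6).

Formula \eqref{eq:action} also defines an action of $\bF_3^2$ on $\tilde N$. Let
$N$ be the quotient, with the image cubes. We claim that
\[
N\to N_0=\prod_{j=1}^4\cD_{d_j}(D_j),\qquad[a,u,y,b,v]\mapsto(a,u,3y,3b),
\]
is a $(\bT,4)$-bundle, with $\bT$ acting on $v$. This action is free and its
orbits are the fibers. Every cube of $N_0$ lifts to $\tilde N$. Two lifts differ
by $(0,0,\iota m,\iota n,r)$, where $m,n,r$ have degrees at most $1,2,4$ in
$\omega$. Their images in $N$ differ by $r-\iota(mua+nu)$, which has degree at
most $4$. This proves the claim. So $N$ is a Lie-fibered nilspace, and evaluation
at $0$ induces a morphism $\phi\colon X\to N$.

\begin{proof}[Proof of Theorem \ref{thm:negative}]
Suppose that $X$ is an inverse limit of nilmanifolds. By Lemma \ref{lem:stage},
$\phi=\gamma\circ\alpha$ for morphisms $\alpha\colon X\to M$ and
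$\gamma\colon M\to N$, where $M$ is a nilmanifold. Let $x,x'\in X$ be the images
of $f_0$ and $f_0+(0,1,0,0,0)$. As $(0,1,0,0,0)\in\cP_2$, we have $x\sim_1x'$. By
Lemma \ref{lem:moore}(2), applied to the Host--Kra groups of $M$, there is a
$2$-translation $h$ of $M$ with $h\alpha(x)=\alpha(x')$. Put $\psi=\gamma h\alpha$.
Then $(\phi,\psi)$ is a continuous $2$-arrow and $\psi(x)=\phi(x')$.

The two maps of a $2$-arrow into $\cD_1(D)$ are equal, and those of a $2$-arrow
into $\cD_2(D)$ differ by a constant. So in $N_0$ the maps $\psi$ and $\phi$
differ by the constant $(0,1,0,0)$. Regard $\psi$ as a map on $\tilde X$. There is
a unique continuous $w\colon\tilde X\to\bT$ such that, for $f=(a,u,y,b,v)$,
\[
\psi(f)=[\,a(0),\ u(0)+1,\ y(0),\ b(0),\ v(0)+w(f)\,].
\]
The same formula with $w=0$ also defines a $2$-arrow on $\tilde X$. Hence $(0,w)$
is a $2$-arrow into $\cD_4(\bT)$, which means that $w$ is a morphism into
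$\cD_2(\bT)$. Comparing with \eqref{eq:action}, the $\Lambda$-invariance of $\psi$
gives
\begin{equation}\label{eq:w}
w((m,n)\cdot f)-w(f)=\iota\bigl(m\,a(0)+n(0)\bigr).
\end{equation}

Ordinary parallelepipeds with sides in $\cP_1$ are cubes of $\tilde X$. So the
second difference $w(f+t+t')-w(f+t)-w(f+t')+w(f)$ does not depend on $f$, and is a
continuous bicharacter of $(t,t')\in\cP_1^2$. The dual of $\cP_1$ is discrete.
Hence the bicharacter vanishes when $t$ lies in the identity component
\[
\cP_1^\circ=0\times0\times\Poly_0(\bT)\times\Poly_1(\bT)\times\Poly_3(\bT).
\]
Thus there is a continuous character $\xi$ of $\cP_1^\circ$ with
$w(f+t)-w(f)=\xi(t)$ for all $f\in\tilde X$ and $t\in\cP_1^\circ$.

Define a continuous character of $\Poly_3(\bF_3)$ by
$\chi(P)=\xi(0,0,0,0,\iota P)$. Since $(m,n)\cdot f-f\in\cP_1^\circ$, equation
\eqref{eq:w} becomes
\begin{equation}\label{eq:chi}
\xi(0,0,\iota m,\iota n,0)+\chi(mua+nu)=\iota\bigl(m\,a(0)+n(0)\bigr)
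\end{equation}
for all $(m,n)\in\Lambda$ and $f\in\tilde X$.

Take $m=0$ in \eqref{eq:chi}, and compare $u$ with $u+\ell$, where
$\ell\in\Poly_1(\bF_3)$. This gives $\chi(n\ell)=0$ for all affine $n$ and $\ell$.
These products include $1$, $g_i$ and $g_ig_j$. As $2$ is invertible in $\bF_3$,
they span a dense subgroup of $\Poly_2(\bF_3)$. By continuity $\chi(u)=0$.

Now take $(m,n)=(1,0)$, and compare $a$ with $a+1$. This gives $\chi(u)=1/3$, a
contradiction.
\end{proof}

\begin{thebibliography}{CGSS26}

\bibitem[AJS26]{AJS} E.~Ackelsberg, A.~Jamneshan and O.~Shalom.
Unique ergodicity of systems of finite order and the density finite sums theorem
in arbitrary abelian groups. arXiv:2611.09333.

\bibitem[AD25]{AD} A.~\'Alvarez and S.~Donoso.
Cube structures of the universal minimal system, nilsystems and applications.
arXiv:2502.17667.

\bibitem[ACS12]{ACS} O.~Antol\'in Camarena and B.~Szegedy.
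Nilspaces, nilmanifolds and their morphisms. arXiv:1009.3825.

\bibitem[Can17a]{Can1} P.~Candela.
Notes on nilspaces: algebraic aspects. \emph{Discrete Anal.} 2017:15.

\bibitem[Can17b]{Can2} P.~Candela.
Notes on compact nilspaces. \emph{Discrete Anal.} 2017:16.

\bibitem[CGSS20]{CGSS1} P.~Candela, D.~Gonz\'alez-S\'anchez and B.~Szegedy.
On nilspace systems and their morphisms.
\emph{Ergodic Theory Dynam. Systems} \textbf{40} (2020), 3015--3029.

\bibitem[CGSS23]{CGSS2} P.~Candela, D.~Gonz\'alez-S\'anchez and B.~Szegedy.
Free nilspaces, double-coset nilspaces, and Gowers norms. arXiv:2305.11233.

\bibitem[CGSS25]{CGSS3} P.~Candela, D.~Gonz\'alez-S\'anchez and B.~Szegedy.
An inverse theorem for all finite abelian groups via nilmanifolds.
arXiv:2512.17468.

\bibitem[CGSS26]{CGSS4} P.~Candela, D.~Gonz\'alez-S\'anchez and B.~Szegedy.
A proof of the Jamneshan--Tao conjecture by embedding nilspaces in nilmanifolds.
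arXiv:2611.17567.

\bibitem[GGY18]{GGY} E.~Glasner, Y.~Gutman and X.~Ye.
Higher order regionally proximal equivalence relations for general minimal group
actions. \emph{Adv. Math.} \textbf{333} (2018), 1004--1041.

\bibitem[GL20]{GL} Y.~Gutman and B.~Liang.
On the structure theory of cubespace fibrations. arXiv:2007.09988.

\bibitem[GMV20a]{GMV1} Y.~Gutman, F.~Manners and P.~Varj\'u.
The structure theory of nilspaces I.
\emph{J. Anal. Math.} \textbf{140} (2020), 299--369.

\bibitem[GMV19]{GMV2} Y.~Gutman, F.~Manners and P.~Varj\'u.
The structure theory of nilspaces II: Representation as nilmanifolds.
\emph{Trans. Amer. Math. Soc.} \textbf{371} (2019), 4951--4992.

\bibitem[GMV20b]{GMV3} Y.~Gutman, F.~Manners and P.~Varj\'u.
The structure theory of nilspaces III: Inverse limit representations and
topological dynamics. \emph{Adv. Math.} \textbf{365} (2020), 107059.

\bibitem[HK08]{HK} B.~Host and B.~Kra.
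Parallelepipeds, nilpotent groups and Gowers norms.
\emph{Bull. Soc. Math. France} \textbf{136} (2008), 405--437.

\bibitem[JST24]{JST} A.~Jamneshan, O.~Shalom and T.~Tao.
The structure of arbitrary Conze--Lesigne systems.
\emph{Comm. Amer. Math. Soc.} \textbf{4} (2024).

\bibitem[QZ19]{QZ} J.~Qiu and J.~Zhao.
Top-nilpotent enveloping semigroups and pro-nilsystems. arXiv:1911.05435.

\bibitem[Ree78]{Rees} M.~Rees.
On the fibres of a minimal distal extension of a transformation group.
\emph{Bull. London Math. Soc.} \textbf{10} (1978), 97--104.

\bibitem[Vri93]{dV} J.~de Vries.
\emph{Elements of Topological Dynamics}. Kluwer, Dordrecht, 1993.

\end{thebibliography}
\end{document}
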